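\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\SB}{\mathbf{B}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
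\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Deformations of Mori chambers]{Deformation invariance of Mori chambers of Fano manifolds of dimension at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds, Mori chambers, movable cone, flips, deformations}
\subjclass[2020]{14J45, 14E30, 14D15}

\begin{document}

\begin{abstract}
We show that the Mori chamber decomposition of the movable cone is locally constant in smooth families of complex Fano manifolds of dimension at most $7$. This proves the smooth case of a conjecture of de Fernex and Hacon in these dimensions; it was previously known in dimension at most $4$. We prove the same statement for Fano manifolds of index $r$ and dimension at most $2r+3$. In arbitrary dimension we show that a wall between two chambers cannot disappear under deformation, unless the two corresponding models are isomorphic in codimension $\max\{3,r+1\}$.
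\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex Fano manifold $X$ has only finitely many small $\mbQ$-factorial modifications, and their nef cones subdivide the movable cone $\Mov(X)$ into rational polyhedral cones, see \cite{HK00} and \cite{BCHM10}. These cones are the \emph{Mori chambers} of $X$. Several parts of this picture are known to be invariant under deformation. Wi\'sniewski proved this for the nef cone \cite{Wis91, Wis09}. For the effective cone it follows from Siu's extension theorem \cite{Siu02}, and for the movable cone it was proved by de Fernex and Hacon \cite[Theorem 6.8]{dFH11}. Here we study the remaining walls inside the movable cone.

\begin{conjecture}[de Fernex--Hacon, smooth case]\label{con:dfh}
Let $\mcX\to T$ be a smooth projective family of Fano manifolds over a smooth curve. Then the Mori chamber decomposition of $\Mov(X_t)\subseteq H^2(X_t,\mbR)$ is locally constant.
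\end{conjecture}

De Fernex and Hacon made this conjecture more generally for Fano varieties with $\mbQ$-factorial terminal singularities, see \cite[Introduction and Remark 6.2]{dFH11}. They proved it in dimension at most $3$, and for Gorenstein varieties of dimension $4$ \cite[Theorem 6.9]{dFH11}. Totaro then found counterexamples to the general version, one of them a $5$-fold with a single node \cite[Theorems 1.1 and 2.1]{Tot12}. All of his Fano examples are singular. As far as we know, Conjecture \ref{con:dfh} has remained open in every dimension $n\geq 5$. Choi, Li and Zhou \cite{CLZ25} prove that the chambers are \emph{generically} constant in families of Fano type, but this says nothing about a given special fibre. Wi\'sniewski's argument uses that the family is smooth, and it cannot simply be repeated after a flip, because flips create singularities.

Our main result is the following. Recall that the \emph{index} of a Fano manifold $X$ is the largest integer dividing $-K_X$ in $\Pic(X)$.

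\begin{theorem}\label{thm:main}
Conjecture \ref{con:dfh} holds for Fano manifolds of dimension $n$ and index $r$ whenever
\[
n\leq\max\{7,\,2r+3\}.
\]
In particular, it holds for all Fano manifolds of dimension at most $7$.
\end{theorem}

Since chambers correspond bijectively to small modifications, we obtain:

\begin{corollary}
The number of small $\mbQ$-factorial modifications of a Fano manifold of dimension at most $7$ is a deformation invariant.
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement which holds in every dimension. We call two chambers \emph{adjacent} if their intersection has codimension one.

\begin{theorem}\label{thm:wall}
Let $\mcX\to T$ be a smooth projective family of Fano manifolds of dimension $n$ and index $r$ over a smooth curve, and let $0\in T$. Let $Y_1$ and $Y_2$ be small $\mbQ$-factorial modifications of $X_0$ with adjacent chambers. Suppose that these two chambers lie in a single chamber of $X_t$ for $t\neq 0$ near $0$. Then there are non-empty closed subsets $G_i\subseteq Y_i$ such that $Y_1\dashrightarrow Y_2$ induces an isomorphism $Y_1\setminus G_1\cong Y_2\setminus G_2$, and
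\begin{enumerate}
\item $\dim G_1+\dim G_2\geq n$,
\item $\dim G_i\leq n-\max\{4,\,r+2\}$ for $i=1,2$.
\end{enumerate}
\end{theorem}

The proof does not require any topological information about the singular models $Y_i$. We transport one algebraic cycle from the smooth variety $X_0$ to both $Y_1$ and $Y_2$, and observe that the two resulting cycles have the same degree. The error terms in this comparison are supported on the loci where $Y_1$ and $Y_2$ differ from $X_0$. For a small modification $X\dashrightarrow Y$ we denote this locus by $\Fl(Y)\subseteq Y$ and call it the \emph{flipped locus}. The next theorem bounds its size.

\begin{theorem}\label{thm:codim}
Let $X$ be a Fano manifold of index $r$ and $Y$ a small $\mbQ$-factorial modification of $X$. Then every irreducible component of $\Fl(Y)$ has codimension at least $r+2$.
\end{theorem}

This bound is sharp for every $r$, and it is enough to prove Theorem \ref{thm:main} when $n\leq 2r+3$. To reach dimensions $6$ and $7$ we study the components of $\Fl(Y)$ of codimension $3$. We show that each of them is the whole limit of a component of the flipped locus on the nearby fibres (Theorem \ref{thm:persist}).

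\begin{remark}
We do not prove Conjecture \ref{con:dfh} in general. It remains open when $n\geq\max\{8,2r+4\}$, since we do not control cycles of codimension at least $4$ which lie in a flipped locus. Within the range of Theorem \ref{thm:main}, Totaro's examples show that one can neither allow a node, nor replace `Fano' by `weak Fano'.
\end{remark}

\noindent{\bf Layout of the paper.} Section 2 fixes notation. In Section 3 we extend the small modifications of a fibre to the whole family; this material is essentially contained in \cite{dFH11}. Theorem \ref{thm:codim} is proved in Section 4, and flipped loci of codimension $3$ are treated in Section 5. Theorems \ref{thm:wall} and \ref{thm:main} are proved in Section 6.

\section{Preliminaries}

The ground field is $\mbC$. Our references for discrepancies and for intersection theory are \cite{KM98} and \cite{Ful98}. We write $\SB(D)$ for the stable base locus of a $\mbQ$-Cartier divisor $D$. For a birational map $\phi:X\dashrightarrow Y$ we write $\Ex(\phi)\subseteq X$ for the closed set of points at which $\phi$ is not a local isomorphism.

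Two standard facts are used repeatedly. Let $q:W\to Y$ be a projective birational morphism onto a normal variety.
\begin{itemize}
\item \emph{Purity} \cite[1.40]{Deb01}. If $Y$ is $\mbQ$-factorial, then $\Ex(q)$ has pure codimension one.
\item \emph{Negativity} \cite[Lemma 3.39]{KM98}. If $W$ is normal and $N$ is a $q$-exceptional $\mbQ$-Cartier $\mbQ$-divisor with $-N$ nef over $Y$, then $N\geq 0$ and $\Supp N$ is a union of fibres of $q$.
\end{itemize}

\begin{definition}
Let $X$ be a normal $\mbQ$-factorial variety, projective over an affine variety $T$ (possibly a point). A \emph{small $\mbQ$-factorial modification}, or SQM, of $X$ is a birational map $\phi:X\dashrightarrow Y$ over $T$ which is an isomorphism in codimension one, where $Y$ is normal, $\mbQ$-factorial and projective over $T$. Two SQMs are identified if the induced map between them is an isomorphism. The \emph{flipped locus} of $Y$ is $\Fl(Y)=\Ex(\phi^{-1})$.
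\end{definition}

We identify divisors on $X$ and on $Y$ by strict transform, and write $D_X$ and $D_Y$ when the variety has to be specified. Thus $\Nef(Y)$ is a subcone of $N^1(X)$.

\begin{lemma}\label{lem:base-locus}
Let $\phi:X\dashrightarrow Y$ be an SQM and $A$ an ample divisor on $Y$. Then $\Ex(\phi)=\SB(A_X)$, and this is also the set of points at which $\phi$ is not defined.
\end{lemma}

\begin{proof}
The multiples of $A$ and of $A_X$ have the same sections. So $\SB(A_X)\subseteq\Ex(\phi)$, and $\phi$ is defined outside $\SB(A_X)$. If $\phi$ is defined on an open set $V$, then $V$ is an open subset of the graph of $\phi$ which contains no divisor exceptional over $Y$. By purity, $V\cap\Ex(\phi)=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:discrepancy}
Let $X$ be a Fano manifold with $-K_X\sim rH$, where $H$ is a Cartier divisor and $r\geq 1$ is an integer. Let $\phi:X\dashrightarrow Y$ be an SQM. Let $p:W\to X$ and $q:W\to Y$ be a common projective resolution which is an isomorphism over $X\setminus\Ex(\phi)$. Put $N=q^*H_Y-p^*H$. Then
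\begin{equation}\label{eqn:discrepancy}
K_{W/Y}=K_{W/X}+rN,\qquad N\geq 0,\qquad \Supp N=q^{-1}(\Fl(Y)).
\end{equation}
Every component of $N$ has coefficient at least $1$ in $K_{W/X}$.
\end{lemma}

\begin{proof}
The first formula holds because $p^*K_X-q^*K_Y=rN$. The divisor $N$ is $q$-exceptional and $-N$ is nef over $Y$. So $N$ is effective and its support is a union of fibres, which lie over $\Fl(Y)$. If a fibre $q^{-1}(y)$ misses $N$, then $p^*H$ is numerically trivial on it, and $p$ contracts it to a point. Then $\phi^{-1}$ is defined at $y$, and $y\notin\Fl(Y)$ by Lemma \ref{lem:base-locus}. Finally, the components of $N$ are $p$-exceptional and $X$ is smooth.
\end{proof}

\begin{remark}\label{rmk:slice}
In this situation let $P$ be an irreducible component of $\Fl(Y)$, of codimension $c$. Note that $c\geq 2$. Intersect $Y$ with $\dim P$ general very ample divisors, choose a point $y\in P$ of the intersection, and let $S$ be a small affine neighbourhood of $y$ in the intersection. We call $(S,y)$ a \emph{slice} along $P$. By Bertini's theorem $S$ is normal of dimension $c$, and $W_S=q^{-1}(S)\to S$ is a resolution which is an isomorphism over $S\setminus\{y\}$. By adjunction $K_{W_S/S}=(K_{W/X}+rN)|_{W_S}$.
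\end{remark}

\section{Small modifications in families}

Let $\mcX\to T$ be a smooth projective family of Fano manifolds over a smooth affine curve, and fix $0\in T$. Our statements are local at $0$, so we are free to shrink $T$ and to make a finite base change. After doing so, the following hold.
\begin{enumerate}
\item[(F1)] For every $t$ the restriction $\Pic(\mcX)\to\Pic(X_t)$ is surjective with kernel $\Pic(T)$.
\item[(F2)] For every line bundle $L$ on $\mcX$ the number $h^0(X_t,L)$ is independent of $t$. Hence $H^0(\mcX,L)\otimes k(t)=H^0(X_t,L)$ and $\SB(L)\cap X_t=\SB(L|_{X_t})$.
\item[(F3)] The cone $\Mov(X_t)$ is independent of $t$.
\end{enumerate}
For (F1) and (F2) see \cite[Corollary 1.2]{Siu02}, \cite[Theorem 1.1 and Proposition 6.4]{dFH11}, or \cite[Theorems 4.1 and 6.1]{Tot12}. Property (F3) is \cite[Theorem 6.8]{dFH11}. We use (F1) to identify each $N^1(X_t)$ with $N^1(\mcX/T)$. By (F2) and (F3) we then have $\Mov(\mcX/T)=\Mov(X_t)$ for all $t$.

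\begin{proposition}\label{pro:families}
After a finite base change and shrinking $T$, the following hold.
\begin{enumerate}
\item Every SQM $Y$ of $X_0$ is the central fibre of an SQM $\phi:\mcX\dashrightarrow\mcY$ over $T$ with $\Nef(\mcY/T)=\Nef(Y)$. Every $\mbQ$-divisor in this cone is semi-ample on $\mcY$.
\item For each such $\mcY$ and each $t\in T$, the map $\phi$ restricts to an SQM $\phi_t:X_t\dashrightarrow Y_t$, and
\[
\Ex(\phi)\cap X_t=\Ex(\phi_t),\qquad \Fl(\mcY)\cap Y_t=\Fl(Y_t).
\]
\item For two such families $\mcY_1$ and $\mcY_2$, either $\mcY_1\dashrightarrow\mcY_2$ is an isomorphism over $T\setminus\{0\}$, or their fibres over $t$ are distinct SQMs of $X_t$ for all $t$.
\item Every irreducible component of $\Fl(\mcY)$ which dominates $T$ has irreducible general fibres.
\end{enumerate}
In particular, every chamber of $X_t$ is a union of chambers of $X_0$.
\end{proposition}

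\begin{proof}
By \cite[Corollaries 1.1.5 and 1.3.2]{BCHM10} there are finitely many SQMs $\phi_j:\mcX\dashrightarrow\mcY_j$ over $T$ whose relative nef cones cover $\Mov(\mcX/T)$, and the relatively nef $\mbQ$-divisors on each $\mcY_j$ are semi-ample.

Fix $j$ and $t$. Choose an ample divisor $A$ on $\mcY_j$ whose class lies in the interior of a chamber of $X_t$. We have $\mcY_j=\Proj\bigoplus_m H^0(\mcX,mA_{\mcX})$. By (F2) its fibre over $t$ is $\Proj\bigoplus_m H^0(X_t,mA_{\mcX})$, which is the SQM of $X_t$ belonging to that chamber. Lemma \ref{lem:base-locus} and (F2) give $\Ex(\phi_j)\cap X_t=\Ex(\phi_{j,t})$, and the equality for the flipped loci follows. This proves (2) for $\mcY_j$. It also shows that strict transform commutes with restriction to fibres, so $\Nef(\mcY_j/T)\subseteq\Nef(Y_{j,t})$.

Let $T_{ij}$ be the set of those $t$ for which $Y_{i,t}\dashrightarrow Y_{j,t}$ is an isomorphism. If $t\in T_{ij}$, then an ample divisor on $\mcY_i$ is ample on $Y_{j,t}$, and hence is ample on $\mcY_j$ over a neighbourhood of $t$. Over this neighbourhood $\mcY_i\dashrightarrow\mcY_j$ is an isomorphism. So $T_{ij}$ is open, and after shrinking $T$ it equals $\emptyset$, $T\setminus\{0\}$ or $T$. This gives (3). The chamber $\Nef(Y)$ is covered by the cones of those $\mcY_j$ with central fibre $Y$. These $\mcY_j$ are now all isomorphic, which gives (1).

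Property (4) holds after a finite base change $T'\to T$, where we keep only one point over $0$. The variety $\mcY_j\times_TT'$ is normal, since it has normal fibres, and it is isomorphic in codimension one to $\mcX\times_TT'$. By (F1) its class group is generated by divisors pulled back from $\mcY_j$ and from $T'$, so it is $\mbQ$-factorial. Hence (1), (2) and (3) are preserved.
\end{proof}

\section{The codimension of the flipped locus}

In this section we prove Theorem \ref{thm:codim}. The following lemma is a local version of the classical argument of Kobayashi and Ochiai \cite{KO73}, which counts the zeros of a Hilbert polynomial.

\begin{lemma}\label{lem:KO}
Let $S$ be a normal variety of dimension $c\geq 2$ with $K_S$ Cartier. Let $q:W\to S$ be a projective resolution which is an isomorphism over $S\setminus\{y\}$. Let $E\neq 0$ be an effective integral divisor supported on $q^{-1}(y)$ such that $-E$ is semi-ample over $S$. Suppose that
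\[
K_{W/S}\geq (r+\varepsilon)E
\]
for an integer $r\geq 1$ and some $\varepsilon>0$. Then $c\geq r+2$.
\end{lemma}

\begin{proof}
Put $d=c-1$, $L=-E$ and $K=K_{W/S}$. Set $e=(L^d\cdot E)$ and $\kappa=(L^d\cdot K)$. For $k$ sufficiently divisible, $\mcO_W(-kE)$ is generated by an $\mathfrak m_y$-primary ideal, and the multiplicity of this ideal is $k^ce$. So $e>0$. Since $L$ is nef on $q^{-1}(y)$, we have $\kappa\geq(r+\varepsilon)e$.

By the Riemann--Roch theorem for the local complete intersection $E$ \cite[Corollary 18.3.1]{Ful98},
\[
\chi(m):=\chi\bigl(E,\mcO_E(K+mL)\bigr)=\frac{e}{d!}\,m^d+\frac{e-\kappa}{2(d-1)!}\,m^{d-1}+\cdots .
\]
Here we used that $((K+L)\cdot L^{d-1}\cdot E)=e-\kappa$. So $\chi$ is a polynomial of degree $d$, and the sum of its roots is
\begin{equation}\label{eqn:roots}
\frac{d(\kappa-e)}{2e}>\frac{d(r-1)}{2}.
\end{equation}

By Kawamata--Viehweg vanishing, $R^iq_*\mcO_W(K-mE)=0$ for $i>0$ and $m\geq 0$. For $0\leq m\leq r$ the divisor $K-mE$ is effective and exceptional, so $q_*\mcO_W(K-mE)=\mcO_S$. The exact sequences
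\[
0\to\mcO_W(K-(m+1)E)\to\mcO_W(K-mE)\to\mcO_E(K+mL)\to 0
\]
now give $\chi(0)=\dots=\chi(r-1)=0$. Hence $d\geq r$. If $d=r$, then the sum of the roots is $r(r-1)/2$, contrary to \eqref{eqn:roots}. Therefore $d\geq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Write $-K_X\sim rH$. Let $P$ be a component of $\Fl(Y)$ of codimension $c$, and let $(S,y)$ be a slice along $P$ as in Remark \ref{rmk:slice}. Let $\sigma:S'\to S$ be the cyclic cover associated with the $\mbQ$-Cartier Weil divisor $H_Y|_S$. It is \'etale over $S\setminus\{y\}$, and $\sigma^*H_Y$ is Cartier. Since $K_S+rH_Y|_S$ is Cartier, $K_{S'}=\sigma^*K_S$ is Cartier as well. We replace $S'$ by a neighbourhood of one point over $y$.

Choose a resolution $W'\to S'$ which is an isomorphism away from this point and admits a morphism $h:W'\to W_S$. Put $E=h^*N$. This divisor is the difference of the pull-backs of the Cartier divisors $\sigma^*H_Y$ and $H$. Hence it is integral, and $-E$ is semi-ample over $S'$. It is non-zero and effective by \eqref{eqn:discrepancy}. Since the ramification divisor of $h$ is effective, Lemma \ref{lem:discrepancy} gives
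\[
K_{W'/S'}\geq h^*K_{W_S/S}=h^*K_{W/X}+rE\geq(r+\varepsilon)E
\]
for small $\varepsilon>0$. By Lemma \ref{lem:KO}, $c\geq r+2$.
\end{proof}

\begin{remark}
To see that the bound is sharp, choose $a\geq 1$ such that $r$ divides $a+2$. The bundle $X=\mbP(\mcO^{\oplus a}\oplus\mcO(1)^{\oplus 2})$ of rank one quotients over $\mbP^{r+1}$ is a Fano manifold of index $r$. A standard flip replaces the subvariety $\mbP^{r+1}\times\mbP^{a-1}$ by $\mbP^1\times\mbP^{a-1}$, which has codimension $r+2$.
\end{remark}

\section{Flipped loci of codimension three}

We first describe an SQM of a Fano manifold near a general point of a flipped locus of codimension $3$. We then show that this description is stable under deformation. Throughout this section $H$ denotes the anticanonical divisor, and we use Lemma \ref{lem:discrepancy} with $r=1$.

\begin{proposition}\label{pro:structure}
Let $X$ be a Fano manifold of dimension $n$, let $\phi:X\dashrightarrow Y$ be an SQM, and let $P$ be an irreducible component of $\Fl(Y)$ of codimension $3$. Then there is a smooth affine open set $Y^\circ\subseteq Y$ such that $P^\circ=Y^\circ\cap\Fl(Y)$ is a smooth dense open subset of $P$, and such that the following hold for the blow-up $b:B\to Y^\circ$ of $P^\circ$ and its exceptional divisor $E$.
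\begin{enumerate}
\item The induced map $g:B\to X$ is a morphism, $g^*H=b^*H_Y-E$, and the ramification divisor of $g$ is $E$.
\item The closure $F$ of $g(E)$ has codimension $2$ in $X$, and $E$ defines the same valuation as the blow-up of $F$. In particular, $F$ determines $P$.
\item $H^1(B,g^*T_X)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $Y$ is smooth at a general point of $P$.} Let $(S,y)$ be a slice along $P$. By Lemma \ref{lem:discrepancy}, the fibre of $W_S\to S$ over $y$ is contained in the support of $N$ and in the support of the Cartier divisor $K_{W/X}$. So every divisor over $S$ with centre $y$ has discrepancy greater than $1$. In particular, $(S,y)$ is a terminal $3$-fold point. Over a singular terminal $3$-fold point there is always a divisor of discrepancy at most $1$. This is due to Kawamata \cite{Kaw93} for non-Gorenstein points and to Markushevich \cite{Mar96} for Gorenstein points. Hence $S$ is smooth at $y$, and therefore so is $Y$.

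\emph{Step 2: proof of (2).} Choose a smooth affine $Y^\circ$ such that $P^\circ$ is a smooth dense open subset of $P$. Choose $W$ so that there is a morphism $\mu:q^{-1}(Y^\circ)\to B$. Over $Y^\circ$ the divisor $N$ is integral. The discrepancy of $E$ over $Y$ is $2$, and by \eqref{eqn:discrepancy} it is the sum of the coefficients of $E$ in $K_{W/X}$ and in $N$. Both coefficients are positive integers, so both equal $1$. A divisor of discrepancy $1$ over a smooth variety is the exceptional divisor of the blow-up of a subvariety of codimension $2$. This proves (2).

\emph{Step 3: proof of (1).} Over $Y^\circ$ write $N=\mu^*E+N'$. By negativity, $N'$ is effective and $\Supp N'=\mu^{-1}(J)$ for a closed set $J\subsetneq E$. The divisor $p^*H$ is trivial on the fibres of $\mu$ over $B\setminus J$. So $g$ is a morphism on $B\setminus J$, and there $g^*H=b^*H_Y-E$. Since $K_B=b^*K_Y+2E$, the ramification divisor of $g$ is the smooth reduced divisor $E$. Thus on $B\setminus J$ we have an exact sequence
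\begin{equation}\label{eqn:tangent}
0\to T_B\to g^*T_X\to Q\to 0,
\end{equation}
where $Q$ is a line bundle on $E\setminus J$. The kernel of $T_B|_E\to g^*T_X|_E$ is the line subbundle $\mcK=Q\otimes\mcO_B(-E)$.

Let $A$ be a general very ample divisor on $Y$. Since $F\subseteq\Ex(\phi)=\SB(A_X)$, on $B\setminus J$ we have
\begin{equation}\label{eqn:ample}
g^*A_X=b^*A+aE\qquad\text{with } a>0.
\end{equation}

We claim that $J$ does not dominate $P^\circ$. Granting this, (1) follows by shrinking $Y^\circ$. Suppose that the claim is false. Let $\Sigma\cong\mbP^2$ be a general fibre of $E\to P^\circ$ and choose a point $o\in J\cap\Sigma$. If $\ell\subseteq\Sigma$ is a general line, or a general line through $o$, then its strict transform $\tilde\ell\subseteq W$ is not contained in $N'$, and
\[
p^*H\cdot\tilde\ell=1-N'\cdot\tilde\ell .
\]
A line through $o$ has $N'\cdot\tilde\ell\geq 1$, so it is contracted by $g$. On the other hand, $g$ does not contract $\Sigma$ to a point, because $\dim F>\dim P$. So a general line $\ell$ is not contracted, and hence it is disjoint from $J$.

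Along $\ell$, the bundle $\mcK$ is the tangent direction of the lines through $o$. Hence $\mcK|_\ell\cong N_{\ell/\Sigma}=\mcO(1)$ and $Q|_\ell\cong\mcO$. It follows that $V=g^*T_X|_\ell$ has a filtration with graded pieces
\[
T_\Sigma|_\ell/\mcK|_\ell=\mcO(2),\qquad N_{\Sigma/E}|_\ell=\mcO^{\oplus(n-3)},\qquad N_{E/B}|_\ell=\mcO(-1),\qquad Q|_\ell=\mcO.
\]
So $H^1(V)=0$ and $h^1(V(-1))\leq 1$, and $V$ has at most one negative summand. Therefore $\operatorname{Hom}(\mbP^1,X)$ is smooth at $g|_\ell$, and the evaluation map has rank at least $n-1$ there, see \cite[II.1.7 and II.3.4]{Kol96}. The deformations of $g(\ell)$ thus cover a subset of dimension at least $n-1$. By \eqref{eqn:ample} they have negative degree on $A_X$, so they lie in $\SB(A_X)=\Ex(\phi)$. This is impossible, as $\phi$ is small.

\emph{Step 4: proof of (3).} Since $E$ is a $\mbP^2$-bundle over an affine variety and $Q$ is a line bundle on $E$, we have $H^1(E,Q)=0$. By \eqref{eqn:tangent} it remains to show that $H^1(B,T_B)=0$. The cokernel of $T_B\to b^*T_{Y^\circ}$ is the universal quotient bundle on $E$, and its space of sections is $H^0(P^\circ,N_{P^\circ/Y^\circ})$. As $Y^\circ$ is affine, $H^0(Y^\circ,T_{Y^\circ})$ surjects onto this space and $H^1(B,b^*T_{Y^\circ})=0$. The required vanishing follows.
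\end{proof}

\begin{definition}
In the situation of Proposition \ref{pro:structure}, let $\Sigma$ be a fibre of $E\to P^\circ$. The \emph{plane class} of $P$ is $\gamma_P=g_*[\Sigma]\in H_4(X,\mbQ)$.
\end{definition}

\begin{lemma}\label{lem:planes}
Distinct components of $\Fl(Y)$ of codimension $3$ have distinct plane classes.
\end{lemma}

\begin{proof}
Let $P$ and $F$ be as in Proposition \ref{pro:structure}. Let $R\neq F$ be a subvariety of $X$ of codimension $2$ such that the closure of $\phi(R\setminus\Ex(\phi))$ does not contain $P$. We claim that
\begin{equation}\label{eqn:negative}
R\cdot\gamma_P\leq 0.
\end{equation}
Indeed, after shrinking $Y^\circ$ the set $g^{-1}(R)$ is a proper closed subset of $E$. So it is empty or has the expected codimension $2$ in $B$, and $g^*[R]$ is represented by an effective divisor $C$ on $E$. Then $R\cdot\gamma_P=(C|_\Sigma\cdot E|_\Sigma)=-\deg C|_\Sigma\leq 0$.

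Now let $A$ and $A'$ be general members of a very ample linear system on $Y$. Then $A_X\cdot A'_X$ is an effective cycle of codimension $2$, and \eqref{eqn:negative} applies to all of its components other than $F$. By \eqref{eqn:ample} we have $A_X\cdot A'_X\cdot\gamma_P=a^2>0$. Hence $F\cdot\gamma_P>0$.

Let $P'\neq P$ be another component of codimension $3$, with corresponding subvariety $F'\subseteq X$. Then $F\neq F'$ by Proposition \ref{pro:structure}(2), and $F\subseteq\Ex(\phi)$. So \eqref{eqn:negative}, applied to $P'$, gives $F\cdot\gamma_{P'}\leq 0$. Thus $\gamma_P\neq\gamma_{P'}$.
\end{proof}

\begin{theorem}\label{thm:persist}
Let $\phi:\mcX\dashrightarrow\mcY$ be as in Proposition \ref{pro:families}, and let $P$ be an irreducible component of $\Fl(Y_0)$ of codimension $3$. Then $P$ lies on a unique irreducible component $\mcP$ of $\Fl(\mcY)$. This component dominates $T$, and its fibre over $0$ is equal to $P$ as a cycle.
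\end{theorem}

\begin{proof}
\emph{Step 1.} We first prove the following statement.
\begin{quote}
$(\ast)$ Near the generic point $\eta$ of $P$, both $\mcY$ and the reduced scheme $\Fl(\mcY)$ are smooth over $T$, and the blow-up of $\Fl(\mcY)$ resolves $\phi^{-1}$.
\end{quote}
Let $Y^\circ\subseteq Y_0$ and $g:B\to X_0$ be as in Proposition \ref{pro:structure}. The family $\mcY\to T$ is flat, so it is smooth along $Y^\circ$. Shrinking $Y^\circ$, we may trivialize $H_{\mcY}$ on a neighbourhood of $Y^\circ$ in $\mcY$. Let $t$ be a local parameter at $0$, and let $T_j\subseteq T$ be the subscheme defined by $t^j=0$ at $0$.

Since $\mcX\to T$ is smooth, the obstructions to extending $g$ lie in $H^1(B,g^*T_{X_0})$, which is zero. So $g$ extends to a compatible system of $T$-morphisms
\[
g_j:B\times T_j\to\mcX .
\]
By Proposition \ref{pro:families}(2), the composition $\phi\circ g_j$ is defined on $(Y^\circ\setminus P^\circ)\times T_j$. It takes values in the open subscheme $\mcY_j^\circ$ of $\mcY\times_TT_j$ with underlying space $Y^\circ$. This subscheme is affine and $P^\circ$ has codimension $3$. Hence $\phi\circ g_j$ extends to a morphism
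\[
h_j:Y^\circ\times T_j\to\mcY_j^\circ .
\]
It is the identity modulo $t$, so it is an isomorphism by flatness.

Choose $m$ such that $mH$ is very ample on $\mcX$, and let $\mfa$ be the base ideal of $|mH_{\mcY}|$ near $Y^\circ$. Since $H^1(B,\mcO_B)=0$, Proposition \ref{pro:structure}(1) gives
\[
g_j^*\mcO_{\mcX}(mH)\cong\mcO_{B\times T_j}(-m(E\times T_j)).
\]
Away from $E$ both $g_j^*\mcO_{\mcX}(mH)$ and $h_j^*\mcO_{\mcY}(mH_{\mcY})$ are now trivialized. The isomorphism between them induced by $\phi$ is multiplication by a unit, and this unit extends to a unit on $Y^\circ\times T_j$. It follows that $h_j^*\mfa$ is contained in the $m$-th power of the ideal of $P^\circ\times T_j$. Moreover, it generates $\mcO_{B\times T_j}(-m(E\times T_j))$.

Let $\mathcal R=\mcO_{\mcY,\eta}$. The $h_j$ identify its completion $\widehat{\mathcal R}$ with $\widehat{\mcO}_{Y_0,\eta}[[t]]$. Let $I\subseteq\widehat{\mathcal R}$ be the ideal generated by the maximal ideal of $\widehat{\mcO}_{Y_0,\eta}$. We have shown that $\mfa\widehat{\mathcal R}\subseteq I^m$, and that these two ideals have the same extension to the blow-up of $I$ along $t=0$. This blow-up is proper over the local scheme $\Spec\widehat{\mathcal R}$, so the two extensions agree everywhere. In particular, the radical of $\mfa\widehat{\mathcal R}$ is $I$.

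By Lemma \ref{lem:base-locus}, $\mfp=\sqrt{\mfa\mathcal R}$ is the ideal of $\Fl(\mcY)$ at $\eta$. The completion of the reduced excellent ring $\mathcal R/\mfp$ is reduced, so $\mfp\widehat{\mathcal R}=I$. Thus $\mathcal R/\mfp$ is a discrete valuation ring with uniformizer $t$. By faithful flatness, $\mfa$ becomes invertible on the blow-up of $\mfp$. This proves $(\ast)$.

\emph{Step 2.} By $(\ast)$ there is a unique component $\mcP$ of $\Fl(\mcY)$ containing $P$. It dominates $T$, and its fibres have pure dimension $\dim P$. Let $P'$ be any irreducible component of its central fibre. By Theorem \ref{thm:codim}, $P'$ is a component of $\Fl(Y_0)$, so $(\ast)$ also applies to $P'$. In particular, the central fibre of $\mcP$ is generically reduced. It remains to show that $P'=P$.

By $(\ast)$ there is an open subset $\mcP^\circ\subseteq\mcP$ which meets both $P$ and $P'$, and over which the exceptional divisor of the blow-up of $\mcP$ is a $\mbP^2$-bundle with a morphism to $\mcX$. Let $\Delta\subseteq T$ be a small disc around $0$. The general fibres of $\mcP^\circ\to T$ are irreducible by Proposition \ref{pro:families}(4), so $\mcP^\circ|_\Delta$ is connected. Hence $\gamma_P$ and $\gamma_{P'}$ have the same image in $H_4(\mcX|_\Delta,\mbQ)$. Since $\mcX\to T$ is smooth and proper, this group equals $H_4(X_0,\mbQ)$. Lemma \ref{lem:planes} now gives $P'=P$.
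\end{proof}

\section{Invariance of Mori chambers}

In this section we prove Theorems \ref{thm:wall} and \ref{thm:main}. We assume that $\mcX\to T$ satisfies the conclusions of Proposition \ref{pro:families}.

Let $\phi_i:\mcX\dashrightarrow\mcY_i$, $i=1,2$, be two SQMs over $T$ with central fibres $Y_i$. Suppose that $\psi=\phi_2\circ\phi_1^{-1}$ is an isomorphism over $T\setminus\{0\}$. Let $\mcW$ be a common resolution, with morphisms $p:\mcW\to\mcX$ and $q_i:\mcW\to\mcY_i$. Let $\iota:W_0\to\mcW$ be the scheme-theoretic fibre over $0$; it may be reducible and non-reduced.

Let $Z\subseteq X_0$ be a subvariety of dimension $k$. Because $X_0$ is smooth, there is a refined intersection product \cite[Section 8.1]{Ful98}
\[
[W_0]\cdot_p[Z]\in A_k\bigl(p^{-1}(Z)\bigr).
\]
We denote its push-forward under $q_i$ by $Z_i\in A_k\bigl(q_i(p^{-1}(Z))\bigr)$.

\begin{lemma}\label{lem:transport}
With this notation the following hold.
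\begin{enumerate}
\item Outside $\Fl(Y_i)$, the class $Z_i$ is the cycle $\phi_i(Z\setminus\Ex(\phi_i))$.
\item The classes $Z_1$ and $Z_2$ agree on the open set where $\psi$ is an isomorphism.
\item For every $\mbQ$-divisor $D$ on $\mcX$ we have $(D_{\mcY_1}^k\cdot Z_1)=(D_{\mcY_2}^k\cdot Z_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\mcX\setminus\Ex(\phi_i)$ we have $q_i=\phi_i\circ p$. Since $p_*[W_0]=[X_0]$, part (1) follows from the projection formula. Part (2) holds because $q_2=\psi\circ q_1$ over the open set in question.

For (3), put $\alpha_i=(q_i^*D_{\mcY_i})^k\cap[\mcW]\in A_*(\mcW)_{\mbQ}$. The classes $\alpha_1$ and $\alpha_2$ agree on $\mcW\setminus W_0$. So $\alpha_1-\alpha_2=\iota_*\beta$ for some class $\beta$ on $W_0$. The normal bundle of $W_0$ is trivial, so $\iota^*\iota_*\beta=0$ and $\iota^*\alpha_1=\iota^*\alpha_2$. Refined intersection products commute with Chern classes, and therefore
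\[
(D_{\mcY_i}^k\cdot Z_i)=\deg\bigl(\iota^*\alpha_i\cdot_p[Z]\bigr).
\]
The right hand side does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $\phi_i:\mcX\dashrightarrow\mcY_i$ be the extension of $Y_i$ given by Proposition \ref{pro:families}. By hypothesis and part (3) of that proposition, $\psi:\mcY_1\dashrightarrow\mcY_2$ is an isomorphism over $T\setminus\{0\}$. It is not an isomorphism over $0$.

\emph{Step 1: the loci $G_i$.} The two chambers are adjacent. So there are $\mbQ$-divisors $A_1$ and $A_2$, with $A_i$ ample on $\mcY_i$, such that $L=A_1+A_2$ lies in both chambers. Then $L$ is semi-ample on both $\mcY_i$, and it defines contractions
\[
f_i:\mcY_i\to\mcV
\]
onto the same normal variety. Over $T\setminus\{0\}$ both $A_1$ and $A_2$ are ample, so $L$ is ample there. Hence $f_i$ is birational and $G_i:=\Ex(f_i)$ is contained in $Y_i$.

The set $G_1$ is covered by curves $C$ with $L\cdot C=0$, and these satisfy $A_2\cdot C=-A_1\cdot C<0$. By Lemma \ref{lem:base-locus} we get $G_1\subseteq\Ex(\psi)$, and likewise $G_2\subseteq\Ex(\psi^{-1})$. In particular, $f_1$ and $f_2$ are small. Outside $f_1(G_1)$ the variety $\mcV$ is $\mbQ$-factorial, so by purity $f_2$ is an isomorphism there. The same holds with the indices exchanged. Thus
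\[
G_1=\Ex(\psi),\qquad G_2=\Ex(\psi^{-1}),
\]
and both sets are non-empty. Every irreducible component $G$ of $G_i$ is contracted by $f_i$, so
\begin{equation}\label{eqn:null}
(L^{\dim G}\cdot G)=0.
\end{equation}

\emph{Step 2: proof of (1).} We argue as in \cite[Lemma 5-1-17]{KMM87}. By Lemma \ref{lem:base-locus} the map $\psi$ is not a morphism. By purity its graph contains a divisor which is exceptional over $\mcY_1$. This divisor has dimension $n$ and lies in $G_1\times G_2$.

\emph{Step 3: the flipped loci.} Let $k=\max\{\dim G_1,\dim G_2\}$; we may assume that $k=\dim G_1$. Suppose that (2) fails, that is,
\[
k>n-\max\{4,\,r+2\}.
\]
By Theorem \ref{thm:codim} we have $\dim\Fl(Y_i)\leq k$ for $i=1,2$, and equality is possible only if $r=1$ and $k=n-3$.

Let $P$ be a $k$-dimensional component of $\Fl(Y_i)$, if there is one. By Theorem \ref{thm:persist}, $P$ is the central fibre of a component $\mcP$ of $\Fl(\mcY_i)$ which is flat over $T$. For $t\neq 0$ we get
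\[
(L^k\cdot P)=(L^k\cdot\mcP_t)>0 .
\]
Since $\dim G_i\leq k$, equation \eqref{eqn:null} shows that $P\not\subseteq G_i$.

Consequently $\psi$ induces a bijection between the $k$-dimensional components $P_{1,1},\dots,P_{1,s}$ of $\Fl(Y_1)$ and the $k$-dimensional components $P_{2,1},\dots,P_{2,s}$ of $\Fl(Y_2)$, where $s\geq 0$. By the uniqueness in Theorem \ref{thm:persist}, the cycles $P_{1,j}$ and $P_{2,j}$ are the limits in $\mcY_1$ and $\mcY_2$ of one and the same family over $T\setminus\{0\}$. Therefore
\begin{equation}\label{eqn:same-degree}
(A_1^k\cdot P_{1,j})_{\mcY_1}=(A_1^k\cdot P_{2,j})_{\mcY_2}\qquad\text{for }1\leq j\leq s.
\end{equation}

\emph{Step 4: proof of (2).} Let $G$ be a $k$-dimensional component of $G_1$. By Step 3 it is not contained in $\Fl(Y_1)$, so it has a strict transform $Z\subseteq X_0$. At the generic point of $Z$ the map $\phi_1$ is an isomorphism. The map $\phi_2$ is not, because $G\subseteq\Ex(\psi)$. So $Z\subseteq\Ex(\phi_2)$.

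It follows that $Z_1$ is supported on $G\cup\Fl(Y_1)$ and $Z_2$ is supported on $\Fl(Y_2)$. These sets have dimension at most $k$, so their groups $A_k$ are freely generated by their $k$-dimensional components. By parts (1) and (2) of Lemma \ref{lem:transport} there are integers $m_j$ such that
\[
Z_1=G+\sum_{j=1}^s m_jP_{1,j},\qquad Z_2=\sum_{j=1}^s m_jP_{2,j}.
\]
Now apply Lemma \ref{lem:transport}(3) with $D=A_1$. Together with \eqref{eqn:same-degree} it gives $(A_1^k\cdot G)=0$. This is a contradiction, since $A_1$ is ample on $\mcY_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0\in T$ and apply Proposition \ref{pro:families}. Every chamber of $X_t$ is then a union of chambers of $X_0$, and these unions are the same for all $t\neq 0$. Suppose that some chamber of $X_t$ contains more than one chamber of $X_0$. Since it is convex, it contains two adjacent chambers of $X_0$. Theorem \ref{thm:wall} then gives
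\[
n\leq\dim G_1+\dim G_2\leq 2n-2\max\{4,\,r+2\}.
\]
Thus $n\geq\max\{8,\,2r+4\}$, contrary to the hypothesis. So $X_t$ and $X_0$ have the same chambers for all $t$ near $0$.
\end{proof}

\end{document}
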